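\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newcommand{\cond}[1]{\par\medskip\noindent(#1)\ }

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cM}{\mathcal M}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Hypersymmetric points and Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Over a finite field, the endomorphisms of an abelian variety $A$ account for all endomorphisms of its $p$-divisible group. This ceases to be true over the algebraic closure, where the map
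\[
\End(A)\otimes\ZZ_p\longrightarrow \End(A[p^\infty])
\]
is as a rule far from surjective. Chai and Oort [CO] call $A$ \emph{hypersymmetric} when it is bijective. In a moduli space such points have the largest possible stabilizers for the Hecke correspondences, and this is the reason for their use in the study of Hecke orbits and of $p$-adic monodromy. The notion makes sense on other Shimura varieties, and the first problem it raises is that of existence: which Newton strata contain a hypersymmetric point?

Chai and Oort showed that every stratum of the Siegel moduli space does, and that some strata of Hilbert modular varieties do not. Zong [Z] gave a criterion for abelian varieties with a polarization and endomorphisms, and Xiao [X] worked out its consequences for Shimura varieties of PEL type and applied them to Hecke orbits. (The Hecke orbit conjecture has since been proved for Hodge type, under a mild condition on $p$, by a method that does without hypersymmetric points [DH].) These existence results rest on Honda--Tate theory. To our knowledge no general criterion has been given when the additional structure is not defined by endomorphisms.

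We solve the problem for every Shimura variety of Hodge type at an odd prime of hyperspecial level. Let $G$ be the group of the Shimura variety and let $S_b$ be a non-empty Newton stratum. The centralizer of the Newton cocharacter of $b$ determines a conjugacy class $\cM_b$ of Levi subgroups of $G_{\Qbar}$. The result is a local-global principle:
\begin{equation}\tag{1.1}
\begin{gathered}
S_b\text{ contains a hypersymmetric point}\\
\Updownarrow\\
\cM_b\text{ is Galois stable and has a member defined over }\QQ_l\text{ for every prime }l .
\end{gathered}
\end{equation}
We also determine completely when the local condition holds. It can fail only for factors of type $A$, or of type $D_n$ with $n$ odd, and then only at places where the factor is a non-split inner form. Thus the existence of hypersymmetric points can be read off from the multiplicities of the slopes and from finitely many local invariants of $G$.

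That the Newton strata are non-empty was proved by Lee [Le] and by Kisin, Madapusi Pera and Shin [KMS]. They reduce a special point attached to a maximal torus with prescribed behaviour at $p$ and at infinity. We also use special points. For the reduction to be hypersymmetric, however, the global Galois group has to preserve a given subsystem of the roots, and approximation in the variety of all maximal tori destroys this property. We approximate instead in the variety of those semisimple classes of the Lie algebra whose centralizer lies in $\cM_b$, which turns out to be rational. The passage from the quasi-split group to $G$, and from a torus to a special point, is then made by two lemmas of Langlands and Rapoport [LR]. The necessity of the condition depends on Kisin's theorem [Ki2] that every isogeny class contains the reduction of a special point.

The paper is arranged as follows. In \S2 we recall what is needed about points modulo $p$ and decide when the reduction of a special point is hypersymmetric. In \S3 we study the varieties of semisimple classes just mentioned. The equivalence (1.1) is Theorem \ref{main} of \S4, and its explicit form is Theorem \ref{explicit} of \S5. In \S6 we first work out the orthogonal Shimura varieties. Among them are two that have the same data at $p$ and at infinity, and for which the answers differ. We then show that a curve may contain infinitely many hypersymmetric points even when its codimension in the smallest special subvariety containing it is arbitrarily large.

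We do not treat Shimura varieties that are not of Hodge type, nor primes of bad reduction. If $G$ is not quasi-split over $\QQ_p$, special points are not expected to account for all isogeny classes (see [LR], \S7), and a different method would be required.

Throughout, $p$ is an odd prime, $\Qbar\subset\CC$ is the field of algebraic numbers, and $\Gamma=\Gal(\Qbar/\QQ)$. We fix an embedding $\Qbar\subset\Qbar_p$. It determines a decomposition group $\Gamma_p$, a valuation $\ord_p$ and a residue field $\FF$. Complex conjugation is denoted by $\iota$.

\section{Special points}

Let $(G,X)$ be a Shimura datum of Hodge type. Let $K=K^pK_p$ be a level with $K_p$ hyperspecial and $K^p$ sufficiently small, and let $S$ be the set of $\FF$-points of the integral canonical model [Ki1]. A point $x\in S$ carries an abelian variety $A_x$ with tensors in its $l$-adic and crystalline cohomology. The crystalline realization defines a $\sigma$-conjugacy class $b_x\in B(G)$, and the Newton stratum $S_b$ is the set of $x$ with $b_x=b$. We write $\nu_b$ for the Newton cocharacter and $J_b$ for the group of automorphisms of the isocrystal with $G$-structure.

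Let $I_x$ be the $\QQ$-group of self-quasi-isogenies of $A_x$ that preserve all the tensors ([Ki2], \S2.1). There is a natural embedding
\[
I_x\otimes\QQ_p\hookrightarrow J_{b_x},
\]
and $x$ is called \emph{hypersymmetric} if it is an isomorphism. For the Siegel datum this is the condition of Chai and Oort. Like $b_x$, it depends only on the isogeny class of $x$.

A \emph{special pair} $(T,h)$ consists of a maximal torus $T$ of $G$ over $\QQ$ and an $h\in X$ that factors through $T_\RR$. Then $T_{\ad}(\RR)$ is compact, so that $\iota$ acts on the roots by $-1$. The cocharacter attached to $h$ is denoted by $\mu_h$. For any cocharacter $\mu$ of a torus $T$ over $\QQ_p$ we write
\[
\bar\mu\in X_*(T)\otimes\QQ
\]
for the average of the $\Gamma_p$-orbit of $\mu$.

We use the following known facts. Conventions in the literature differ by a sign in (2.d); it is the same for all points and plays no part in what follows.

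\cond{2.a} \emph{The group $J_b$ is connected and is a form of the centralizer of $\nu_b$. Two points of $S$ lie in the same stratum if and only if their Newton cocharacters are conjugate.} See [K2], \S\S3, 4 and 6; all the $b_x$ have the same Kottwitz invariant.

\cond{2.b} \emph{Every isogeny class in $S$ contains the reduction of a point attached to a special pair} ([Ki2], Theorem 2.2.3).

\cond{2.c} \emph{For $l\ne p$, the group $I_x\otimes\QQ_l$ is the centralizer in $G_{\QQ_l}$ of a sufficiently divisible power of the Frobenius of $x$} ([Ki2], Corollary 2.3.2).

\cond{2.d} \emph{A point attached to a special pair $(T,h)$ has a reduction $x\in S$, and its Newton cocharacter is conjugate to $\bar\mu_h$. For $n$ sufficiently divisible, the Frobenius of $x$ over $\FF_{p^n}$ is given by an element $\gamma\in T(\QQ)$. For every character $\lambda$ of $T$, the number $\lambda(\gamma)$ is a unit outside $p$, and}
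\[
\ord_p\lambda(\gamma)=n\langle\lambda,\bar\mu_h\rangle .
\]
This is the formula of Shimura and Taniyama. For it in the present form see [Ki2], \S4.3, and compare [LR], \S3.

\begin{lem}\label{criterion}
Let $x$ be the reduction of a point attached to the special pair $(T,h)$, and let $R$ be the set of roots $\alpha$ of $T$ with $\langle\alpha,\bar\mu_h\rangle=0$. Then $x$ is hypersymmetric if and only if $R$ is stable under $\Gamma$.
\end{lem}

\begin{proof}
Let $\gamma$ be as in (2.d) and let $\alpha$ be a root. The conjugates of $\alpha(\gamma)$ are the numbers $(\tau\alpha)(\gamma)$, $\tau\in\Gamma$. They have absolute value $1$, because $\iota$ acts on the roots by $-1$, and they are units outside $p$. By Kronecker's theorem $\alpha(\gamma)$ is a root of unity if and only if it is also a unit at every place above $p$, that is, if and only if
\[
\langle\tau\alpha,\bar\mu_h\rangle=0\qquad\text{for all }\tau\in\Gamma .
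\]
From (2.c) and (2.a) we obtain
\[
\dim I_x=\dim T+\Big|\bigcap_{\tau\in\Gamma}\tau R\Big|,\qquad \dim J_{b_x}=\dim T+|R| .
\]
Since $J_{b_x}$ is connected, $x$ is hypersymmetric exactly when these two numbers are equal.
\end{proof}

The next lemma allows us to forget about $X$ and to remember only the geometric conjugacy class of the $\mu_h$. It is contained in the proof of Lemma 5.12 of [LR], and we recall the short argument.

\begin{lem}\label{adjust}
Let $T$ be a maximal torus of $G$ over $\QQ$ with $T_{\ad}(\RR)$ compact. Let $\mu\in X_*(T)$ be conjugate under $G(\CC)$ to the cocharacters $\mu_h$, $h\in X$. Then there are an element $u\in G(\Qbar)$ and a special pair $(T',h')$ such that $\ad u:T\to T'$ is an isomorphism defined over $\QQ$ which carries $\mu$ to $\mu_{h'}$.
\end{lem}

\begin{proof}
The compact maximal tori of $G_{\ad}(\RR)$ are conjugate under its identity component, so some $h\in X$ factors through $T_\RR$. Write $\mu=\ad w\circ\mu_h$ with $w\in G_{\rm sc}(\CC)$ normalizing $T$. Since $\iota$ acts trivially on the Weyl group, $w\iota(w)^{-1}$ defines a cocycle of $\Gal(\CC/\RR)$ with values in $T_{\rm sc}$.

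The map $H^1(\QQ,T_{\rm sc})\to H^1(\RR,T_{\rm sc})$ is surjective, and the map $H^1(\QQ,G_{\rm sc})\to H^1(\RR,G_{\rm sc})$ is bijective ([PR], Chapter 6). By the first fact, after multiplying $w$ on the left by an element of $T_{\rm sc}(\CC)$, we find a cocycle $\{a_\tau\}$ of $\Gamma$ in $T_{\rm sc}$ with $a_\iota=w\iota(w)^{-1}$. By the second, $a_\tau=u^{-1}\tau(u)$ with $u\in G_{\rm sc}(\Qbar)$. The restriction of $\ad u$ to $T$ is then defined over $\QQ$, and $uw$ is real. We take $T'=uTu^{-1}$ and $h'=\ad(uw)\circ h$.
\end{proof}

\section{Semisimple classes with prescribed centralizer}

In this section $G$ is at first any connected reductive group over a field $k$ of characteristic zero. By a Levi subgroup of $G_{\bar k}$ we mean the centralizer of a torus. The set of conjugacy classes of Levi subgroups does not change when $\bar k$ is enlarged. We call a class $\cM$ \emph{rational} if it is stable under $\Gal(\bar k/k)$. We say that a rational class \emph{occurs} over an extension $k'$ of $k$ if it has a member defined over $k'$. Such a member need not be a Levi factor of a parabolic subgroup defined over $k'$.

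Let $\fg$ be the Lie algebra of $G_{\ad}$, and let $\fc$ be the quotient of $\fg$ by $G$, whose geometric points are the semisimple conjugacy classes. The variety $\fc$ is the same for all inner forms of $G$. The centralizer in $G$ of a semisimple element of $\fg$ is a Levi subgroup. If $\cM$ is a rational class, we denote by
\[
\fc_\cM\subset\fc
\]
the set of semisimple classes whose centralizers lie in $\cM$. For $L\in\cM$, let $\fz_L$ be the subspace of $\fg$ fixed by $L$, and let $\fz_L^\circ$ be the dense open subset of elements whose centralizer is exactly $L$.

\begin{lem}\label{smooth}
The set $\fc_\cM$ is a smooth, geometrically irreducible, locally closed subvariety of $\fc$ defined over $k$. For every $L\in\cM$ the map $\fz_L^\circ\to\fc_\cM$ is \'etale.
\end{lem}

\begin{proof}
The set $\fc_\cM$ is Galois stable, so we may assume that $k$ is algebraically closed. Let $\ft\subset\fg$ be the Cartan subalgebra of a maximal torus of $L$, and let $W_L\subset W$ be the Weyl groups. Then $\fc=\ft/W$ and $\fz_L=\ft^{W_L}$.

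The map $\fz_L\to\fc$ is finite, and the images of $\fz_L^\circ$ and of its complement are disjoint. Hence $\fc_\cM$ is locally closed and $\fz_L^\circ$ is finite over it. The stabilizer in $W$ of a point of $\fz_L^\circ$ is $W_L$. Therefore the group $N=N_W(W_L)/W_L$ acts freely on $\fz_L^\circ$, its orbits are the fibres over $\fc_\cM$, and $\ft/W_L\to\fc$ is \'etale along $\fz_L^\circ$. Finally $\fz_L\to\ft/W_L$ is a closed immersion, because $\fz_L$ has a $W_L$-stable complement. Thus $\fz_L^\circ/N\to\fc_\cM$ is finite, bijective and unramified, and so is an isomorphism onto the reduced variety $\fc_\cM$.
\end{proof}

\begin{lem}\label{kostant}
If $G$ is quasi-split, every point of $\fc(k)$ is the class of a semisimple element of $\fg(k)$.
\end{lem}

\begin{proof}
There is a regular nilpotent element over $k$, and hence Kostant's section [Ks] of $\fg\to\fc$ is defined over $k$. We take the semisimple part of its value.
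\end{proof}

An absolutely simple adjoint group $H$ over $k$ will be called \emph{classical} if it is of type $A$, $B$, $C$, or of type $D_n$ with $n\ge4$, and is not a trialitarian form of $D_4$. The Galois group then acts on the Dynkin diagram through $\Gal(k(\sqrt d)/k)$ for some $d\in k^\times$, which we take to be a square when $H$ is of inner type. Over $\bar k$ the Lie algebra has its standard representation. In type $D_4$ we choose for this an eight-dimensional representation whose class is fixed by the Galois group.

We attach to a class $\cM$ a collection of positive integers, its \emph{parts}, by means of the eigenvalues of a general element of $\fz_L$ in the standard representation. In type $A$ the parts are the multiplicities of the distinct eigenvalues. In the other types there is one part for each pair $\pm a$ of non-zero eigenvalues, namely the multiplicity of $a$, and we denote by $e$ the multiplicity of $0$. Let $k_i$ be the number of parts equal to $i$. Thus, up to the centre, $L$ is the product of $\prod_i\mathrm{GL}_i^{k_i}$ and, outside type $A$, an orthogonal or symplectic group in $e$ variables. In type $D$ the value $e=2$ does not appear, since a factor $\mathrm{SO}_2$ is counted as a part equal to $1$.

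These data determine $\cM$, with one exception. In type $D$, when $e=0$ and all parts are even, there are two classes, which are exchanged by the outer automorphism.

\begin{lem}\label{rational}
If $H$ is classical and $\cM$ is rational, then $\fc_\cM$ is a rational variety over $k$.
\end{lem}

\begin{proof}
In type $A$ the outer automorphism acts on $\fc$ as the map induced by $Z\mapsto-Z$. Multiplication by $\sqrt d$ therefore identifies $\fc_\cM$, over $k$, with the corresponding variety for the split group. For the split group a point of $\fc_\cM$ is a characteristic polynomial
\[
\prod_iP_i(t)^i ,
\]
where $P_i$ is monic of degree $k_i$, the product $\prod P_i$ is separable, and the trace is zero. The $P_i$ are uniquely determined and the last condition is linear in their coefficients. So $\fc_\cM$ is birational to an affine space.

In the other types the characteristic polynomial of a general point of $\fc_\cM$ is
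\begin{equation}\tag{3.a}
t^e\prod_iP_i(t^2)^i ,
\end{equation}
where $P_i$ is monic of degree $k_i$, and $\prod P_i$ is separable with non-zero constant term. In types $B$ and $C$, and in type $D$ with $e>0$, the polynomial determines the class, and the coefficients of the $P_i$ are birational coordinates.

In type $D$ with $e=0$ there is one further invariant, the Pfaffian $z$. Let $\pi_i$ be the product of the roots of $P_i$. Normalized so as to be defined over $k$, the Pfaffian satisfies $z^2=d\prod_i\pi_i^{\,i}$. If we set $y=z/\prod_i\pi_i^{\lfloor i/2\rfloor}$, this becomes
\begin{equation}\tag{3.b}
y^2=d\prod_{i\text{ odd}}\pi_i .
\end{equation}
If there is an odd part $i$, we can solve (3.b) for $\pi_i$, which is up to sign a coefficient of $P_i$. Then $y$ and the remaining coefficients are birational coordinates. If there is no odd part, (3.b) defines two components, $y=\pm\sqrt d$, which belong to the two classes with the given parts. Since $\cM$ is rational, $d$ is a square, and the coefficients of the $P_i$ are coordinates on each component.
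\end{proof}

We return to the Shimura datum, and write
\begin{equation}\tag{3.c}
G_{\ad}=\prod\Res_{F/\QQ}H
\end{equation}
with absolutely simple groups $H$ over totally real fields $F$. By the classification of symplectic embeddings ([De], \S\S1.3 and 2.3), every $H$ is classical. A rational class of Levi subgroups of $G$ is the same thing as a rational class for each $H$, and $\fc_\cM$ is the product of the corresponding Weil restrictions. Since smooth rational varieties satisfy weak approximation, we obtain the following.

\begin{cor}\label{wa}
Let $(G,X)$ be of Hodge type and let $\cM$ be a rational class. For every finite set $\Sigma$ of places, $\fc_\cM(\QQ)$ is dense in $\prod_{v\in\Sigma}\fc_\cM(\QQ_v)$.
\end{cor}

\section{The existence theorem}

Let $S_b$ be a non-empty Newton stratum. By means of the embedding $\Qbar\subset\Qbar_p$, the centralizer of $\nu_b$ defines a conjugacy class $\cM_b$ of Levi subgroups of $G_{\Qbar}$. It is always stable under $\Gamma_p$, but in general not under $\Gamma$.

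\begin{thm}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The stratum $S_b$ contains a hypersymmetric point.
\item[(ii)] The class $\cM_b$ has a member defined over $\QQ$.
\item[(iii)] The class $\cM_b$ is rational, and it occurs over $\QQ_l$ for each of the finitely many primes $l$ at which $G$ is not quasi-split.
\end{enumerate}
\end{thm}

We begin with the transfer of tori. Let $G^*$ be the quasi-split inner form of $G$. Fix an isomorphism $G^*_{\Qbar}\to G_{\Qbar}$ that exhibits $G$ as an inner form, and call its composite with any inner automorphism a \emph{twisting}. A maximal torus $T^*$ of $G^*$ \emph{transfers} to $G$ over a field $k$ if there is a twisting over $\bar k$ whose restriction to $T^*$ is defined over $k$. The same language applies to any two inner forms. A maximal torus is called elliptic if it is anisotropic modulo the centre.

\cond{4.a} \emph{Over a local field of characteristic zero, an elliptic maximal torus of a connected reductive group transfers to every inner form. If the field is non-archimedean, elliptic maximal tori exist.} See [K1], \S10, and [PR], Theorem 6.21.

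\cond{4.b} \emph{Let $T^*$ be a maximal torus of $G^*$ over $\QQ$. If it transfers to $G$ over every $\QQ_v$, and if $T^*_{\ad}$ is anisotropic over some $\QQ_v$, then it transfers to $G$ over $\QQ$.} This is [LR], Lemma 5.6. The Hasse principle assumed there is known ([PR], Theorem 6.6).

\begin{lem}\label{global}
Let $\cM$ be a rational class that occurs over $\QQ_l$ whenever $G$ is not quasi-split at $l$. Let $L_p\in\cM$ be defined over $\QQ_p$, and let $T_p$ be an elliptic maximal torus of $L_p$. Then there are a group $L\in\cM$ and a maximal torus $T\subset L$, both defined over $\QQ$, and an element $g\in G(\Qbar_p)$, with the following properties:
\begin{enumerate}
\item[(a)] $T_{\ad}(\RR)$ is compact;
\item[(b)] $gLg^{-1}=L_p$ and $gTg^{-1}=T_p$;
\item[(c)] $\ad g:T\to T_p$ is defined over $\QQ_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ consist of $p$, of $\infty$, and of the primes at which $G$ is not quasi-split. For each prime $l\ne p$ in $\Sigma$ choose $L_l\in\cM$ over $\QQ_l$ and an elliptic maximal torus $T_l$ of $L_l$. At infinity choose a maximal torus $T_\infty$ of $G_\RR$ that is compact modulo the centre, and a group $L_\infty\in\cM$ over $\CC$ containing it. The set of roots of $L_\infty$ is stable under $-1$, and hence under $\iota$. So $L_\infty$ is defined over $\RR$, and $T_\infty$ is elliptic in it.

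By Lemma \ref{smooth}, the image of $\fz^\circ_{L_v}(\QQ_v)$ in $\fc_\cM(\QQ_v)$ is open and non-empty for each $v\in\Sigma$. By Corollary \ref{wa} there is a point $c\in\fc_\cM(\QQ)$ that is, for every $v\in\Sigma$, the class of an element
\[
Z_v\in\fz_{L_v}^\circ(\QQ_v).
\]
By Lemma \ref{kostant} it is also the class of a semisimple element $Z^*\in\fg^*(\QQ)$. Let $L^*$ be the centralizer of $Z^*$ in $G^*$.

For $v\in\Sigma$ the elements $Z^*$ and $Z_v$ have the same class, so there is a twisting $\psi_v$ over $\Qbar_v$ with $\psi_v(Z^*)=Z_v$. Both elements are rational over $\QQ_v$. Consequently the inner automorphisms $\psi_v^{-1}\tau(\psi_v)$, for $\tau$ in the local Galois group, fix $Z^*$ and are given by elements of $L^*$. In other words, $\psi_v$ exhibits $L_v$ as an inner form of $L^*$. By (4.a) we can change $\psi_v$ by an inner automorphism of $L_v$ so that the restriction of $\psi_v^{-1}$ to $T_v$ is defined over $\QQ_v$. Put $T_v^*=\psi_v^{-1}(T_v)$.

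Choose a regular element in the Lie algebra of each $T_v^*$, and approximate these by a rational element of the Lie algebra of $L^*$. Its centralizer is a maximal torus $T^*$ of $L^*$ over $\QQ$ that is conjugate to $T_v^*$ under $L^*(\QQ_v)$ for every $v\in\Sigma$. We absorb these conjugations in the $\psi_v$. Then
\begin{equation}\tag{4.c}
\psi_v(L^*)=L_v,\qquad\psi_v(T^*)=T_v,\qquad \psi_v|_{T^*}\text{ is defined over }\QQ_v .
\end{equation}

Thus $T^*$ transfers to $G$ at the places of $\Sigma$, and $T^*_{\ad}$ is anisotropic over $\RR$. At every other place $G$ is quasi-split, and some twisting is itself defined over the local field. By (4.b) there is a twisting $\psi$ over $\Qbar$ whose restriction to $T^*$ is defined over $\QQ$. Set
\[
T=\psi(T^*),\qquad L=\psi(L^*).
\]
The element $Z^*$ lies in the Lie algebra of $T^*_{\ad}$. Hence $\psi(Z^*)$ is rational, and its centralizer $L$ is defined over $\QQ$. Finally $\psi_p\psi^{-1}=\ad g$ with $g\in G(\Qbar_p)$, and (a), (b), (c) follow from (4.c).
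\end{proof}

The following lemma is the reason for taking the torus at $p$ to be elliptic. The same computation appears in the proof of Lemma 5.2 of [LR].

\begin{lem}\label{average}
Let $M$ be a connected reductive group over $\QQ_p$, and let $T_0$ and $T_1$ be maximal tori of $M$ over $\QQ_p$, with $T_1$ elliptic. Let $\mu_0\in X_*(T_0)$ and $\mu_1\in X_*(T_1)$ be conjugate under $M(\Qbar_p)$. If $\bar\mu_0$ is central in $M$, then $\bar\mu_1=\bar\mu_0$.
\end{lem}

\begin{proof}
Since $\bar\mu_1$ is fixed by $\Gamma_p$ and $T_1$ is elliptic, $\bar\mu_1$ is central too. The cocharacters $\mu_0$ and $\mu_1$ have the same image in $X_*(M/M_{\rm der})$, and therefore so do their averages. But the connected centre maps to $M/M_{\rm der}$ by an isogeny.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (i) holds. By (2.b) there is a hypersymmetric point of $S_b$ that comes from a special pair $(T,h)$. The centralizer of $\bar\mu_h$ belongs to $\cM_b$ and contains $T$. By Lemma \ref{criterion} its set of roots is stable under $\Gamma$, so it is defined over $\QQ$. This proves (ii), and (ii) clearly implies (iii).

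Suppose that (iii) holds. Since $S_b$ is not empty, it contains by (2.b) a point that comes from some special pair $(T_0,h_0)$. Put $\mu_0=\mu_{h_0}$ and $\nu=\bar\mu_0$. The centralizer $L_p$ of $\nu$ is a member of $\cM_b$ defined over $\QQ_p$, and it contains $T_0$. Choose an elliptic maximal torus $T_p$ of $L_p$, and a cocharacter $\mu_1$ of $T_p$ that is conjugate to $\mu_0$ in $L_p$. By Lemma \ref{average}, $\bar\mu_1=\nu$.

Let $L$, $T$, $g$ be given by Lemma \ref{global}, and set
\[
\mu=\ad g^{-1}\circ\mu_1\in X_*(T).
\]
This cocharacter is geometrically conjugate to $\mu_0$. By (c) we have $\bar\mu=\ad g^{-1}\circ\nu$, and by (b) the centralizer of $\bar\mu$ is $L$. Since $T$ and $L$ are defined over $\QQ$, the set of roots of $T$ orthogonal to $\bar\mu$ is stable under $\Gamma$.

Because of (a) we may apply Lemma \ref{adjust} to $(T,\mu)$. For the special pair $(T',h')$ that it provides, $\bar\mu_{h'}$ is conjugate to $\nu$, and the set of roots orthogonal to $\bar\mu_{h'}$ is again stable under $\Gamma$. The reduction of a point attached to $(T',h')$ lies in $S_b$ by (2.a) and (2.d), and it is hypersymmetric by Lemma \ref{criterion}.
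\end{proof}

\section{The local conditions}

We now make condition (iii) explicit. Consider a factor $\Res_{F/\QQ}H$ in (3.c). For each embedding $F\to\Qbar_p$ the Newton cocharacter has slopes in the standard representation of $H$. Their multiplicities give the parts, and the number $e$, of the corresponding component of $\cM_b$, subject to the convention of \S3 in type $D$. The class $\cM_b$ is rational if and only if, for every factor, all these components come from a single class for $H$ that is stable under $\Gal(\bar F/F)$. This means that the parts and $e$ do not depend on the embedding. In the exceptional case of type $D$ it means in addition that $H$ is of inner type and that the same one of the two classes appears at every embedding.

\begin{thm}\label{explicit}
A non-empty stratum $S_b$ contains a hypersymmetric point if and only if $\cM_b$ is rational and the following two conditions hold for every factor $\Res_{F/\QQ}H$ of $G_{\ad}$ and every finite place $v$ of $F$ at which $H$ is of inner type.
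\begin{enumerate}
\item[(A)] If $H$ is of type $A$, so that $H_{F_v}=\mathrm{PGL}_m(D)$ for a central division algebra $D$, then the index of $D$ divides $ik_i$ for every $i$.
\item[(D)] If $H$ is of type $D$, if $e=0$, and if exactly one part is odd, say equal to $i$, then $H_{F_v}$ is the adjoint group of a quadratic form over $F_v$ of Witt index at least $i$.
\end{enumerate}
\end{thm}

Parts are counted with multiplicity, so the hypothesis of (D) forces the rank to be odd. Condition (A) always holds in type $A_1$. In particular, if all factors are of type $A_1$, $B$, $C$, or $D_n$ with $n$ even, the rationality of $\cM_b$ is the only condition.

In view of Theorem \ref{main} it is enough to prove a local statement.

\begin{lem}\label{local}
Let $k$ be a finite extension of $\QQ_l$, let $H$ be a classical group over $k$, and let $\cM$ be a rational class. If $H$ is of outer type, $\cM$ occurs over $k$. If $H$ is of inner type, $\cM$ occurs over $k$ if and only if {\rm(A)} and {\rm(D)} hold.
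\end{lem}

\begin{proof}
A group of outer type $A$ over $k$ is the adjoint group of a hermitian space. The stabilizer of an orthogonal decomposition into subspaces of the required dimensions is a member of $\cM$.

Let $H=\mathrm{PGL}_m(D)$, with $D$ of index $r$. If $L\in\cM$ is defined over $k$, an element $Z\in\fz_L^\circ(k)$ has reduced characteristic polynomial $\prod P_i^{\,i}$ with $P_i\in k[t]$. The projector onto the kernel of $P_i(Z)$ is an idempotent in $M_m(D)$ whose rank over $\bar k$ is $ik_i$. Hence $r$ divides $ik_i$. Conversely, suppose that $r$ divides every $ik_i$. Over a local field, every field extension whose degree divides the degree of a central simple algebra embeds in that algebra. So $M_{ik_i/r}(D)$ contains a field of degree $k_i$. We choose generators of these fields with distinct minimal polynomials. The centralizer of their direct sum lies in $\cM$.

For the other types we use the following construction. Choose distinct non-squares $s_j\in k^\times$, one for each part, and let $P_i$ be the product of the $t-s_j$ over the parts equal to $i$. Suppose that (3.a) is the characteristic polynomial of a point $c\in\fc_\cM(k)$. By Lemma \ref{kostant}, $c$ is the class of a semisimple element $Z^*$, rational over $k$, in the Lie algebra of the quasi-split form. The connected centre of its centralizer $L^*$ is isogenous to the product of the norm-one tori of the fields $k(\sqrt{s_j})$, and so is anisotropic. An elliptic maximal torus of $L^*$ is therefore anisotropic, and transfers to $H$ by (4.a). The image of $Z^*$ is an element of the Lie algebra of $H$, rational over $k$, with class $c$. Thus $\cM$ occurs over $k$.

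The supposition holds for any choice of the $s_j$ in types $B$ and $C$, and in type $D$ when $e>0$. In type $D$ with $e=0$, equation (3.b) requires that
\begin{equation}\tag{5.a}
d\prod_{j}s_j\in k^{\times2},
\end{equation}
the product being taken over the odd parts. If there is no odd part, this holds because $\cM$ is rational. If there are at least two, it can be arranged: the group $k^\times/k^{\times2}$ has at least four elements, so each of its elements is a product of any given number $\ge2$ of non-trivial ones. If there is exactly one odd part and $d$ is not a square, we take $d$ for the corresponding $s_j$.

There remains the case of condition (D): the group is of inner type $D_n$, $e=0$, and exactly one part $i$ is odd. The Lie algebra of $H$ consists of the skew elements of a central simple algebra $\mathcal A$ of degree $2n$ with an orthogonal involution, and the index of $\mathcal A$ is $1$ or $2$. Suppose that $L\in\cM$ is defined over $k$, and let $Z$ be a general element of $\fz_L(k)$. By (3.b) the root of the linear polynomial $P_i$ is a square $a^2$, with $a\in k^\times$. The projector onto the $a$-eigenspace of $Z$ is then a polynomial in $Z$ with coefficients in $k$, and it has odd rank $i$. Hence $\mathcal A$ is split, $H$ is the adjoint group of a quadratic form, and the eigenspace is a totally isotropic subspace of dimension $i$.

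Conversely, suppose that $H$ is the adjoint group of a quadratic form of Witt index at least $i$. This form is the sum of a hyperbolic form of dimension $2i$ and a form $q$ of dimension $2(n-i)$ and trivial discriminant. The remaining parts are all even. The construction above, which did not use the simplicity of the group, gives an element of $\mathfrak{so}(q)$, rational over $k$, with eigenvalues $\pm\sqrt{s_j}$ and these parts as multiplicities. We add to it the element that acts by $1$ and $-1$ on two complementary isotropic subspaces of the hyperbolic form. The centralizer of the sum has the same parts as $\cM$. Since one of them is odd, it lies in $\cM$.
\end{proof}

Theorem \ref{explicit} is thereby proved.

\section{Two examples}

The first example is that of the orthogonal Shimura varieties. Let $V$ be a quadratic space over $\QQ$ of signature $(N-2,2)$, with $N\ge7$, that contains a lattice self-dual at $p$, and let $G=\mathrm{GSpin}(V)$. The datum is of Hodge type by the Kuga--Satake construction. On the basic stratum $\nu_b$ is central, and every point is hypersymmetric. On any other stratum the slopes of $\nu_b$ in $V$ are
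\[
\frac1h,\quad0,\quad-\frac1h\qquad\text{with multiplicities}\qquad h,\quad N-2h,\quad h,
\]
and we call $h$ the height.

\emph{If $2h<N$, the stratum contains a hypersymmetric point.} For $N$ odd the group is of type $B$ and there is no condition. Let $N=2n$. If $h\le n-2$, then $e>0$ and again there is no condition. If $h=n-1$, then $e=0$ and the parts are $n-1$ and $1$. The class is rational, and (D) asks at most that $V\otimes\QQ_l$ be isotropic, which it is.

The height $h=n=N/2$ appears when $V\otimes\QQ_p$ is split. There are then two such strata, both non-empty by [Le] or [KMS]. Here $e=0$ and the only part is $n$. Put $d=(-1)^n\det V$. Theorem \ref{explicit} gives the following answer.

\cond{6.a} \emph{If $n$ is even, the strata of height $n$ contain hypersymmetric points if and only if $d$ is a square in $\QQ$.}

\cond{6.b} \emph{If $n$ is odd, they contain hypersymmetric points if and only if $V\otimes\QQ_l$ is split for every prime $l$ at which $d$ is a square.}

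\medskip
The second condition is not determined by the data at $p$ and at infinity. Consider the diagonal forms
\[
V=\langle-1,-1,1,1,1,1,1,1,1,1\rangle,\qquad V'=\langle-1,-1,1,1,1,1,1,2,5,10\rangle .
\]
Both have signature $(8,2)$ and $d=-1$ modulo squares. Let $p\equiv1\pmod4$, $p\ne5$. Then both are split over $\QQ_p$. The form $V$ is split over every field in which $-1$ is a square, so all its Newton strata contain hypersymmetric points. Over $\QQ_5$ the form $V'$ is the sum of three hyperbolic planes and the anisotropic form $\langle1,2,5,10\rangle$. Its two strata of height $5$ therefore contain no hypersymmetric point.

\medskip
The second example concerns the distribution of hypersymmetric points. Chai and Oort discuss in [CO], \S7, whether they can replace special points in a statement of Andr\'e--Oort type. For a curve in the product of two modular curves, infinitely many such points are to be expected for reasons of dimension. The following construction shows that the statement fails in every codimension. The use made in it of the Frobenius is familiar from unlikely intersections in multiplicative groups in characteristic $p$; compare [Ma].

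Let $n\ge2$, let $q$ be a power of $p$, and let $\zeta\in\FF_q^\times$ have order at least $n$. In the product of $n$ copies of the $j$-line consider the line
\[
C=\{(t,\zeta t,\dots,\zeta^{n-1}t)\}.
\]
If $m\ge1$ and $t^{q^m-1}=\zeta$, then $\zeta^it=t^{q^{mi}}$ for all $i$. The $n$ elliptic curves attached to this point are Frobenius twists of a single curve $E$. Their product is isogenous to $E^n$, which is hypersymmetric whether $E$ is ordinary or supersingular. The equation has $q^m-1$ distinct solutions, so $C$ contains infinitely many hypersymmetric points.

On the reduction of a proper special subvariety, on the other hand, either some coordinate takes only finitely many values or two coordinates satisfy a modular equation. No coordinate is constant on $C$. Modulo $p$ the modular equations define unions of the irreducible curves
\[
\Phi_M(x^{p^a},y)=0,\qquad\Phi_M(x,y^{p^a})=0,\qquad p\nmid M,\quad a\ge0 .
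\]
Among these only the diagonal has degree one over both factors, and the projection of $C$ to two of the coordinates is a line $y=\zeta^ix$ with $\zeta^i\ne1$. Hence $C$ lies in the reduction of no proper special subvariety of the $n$-fold product.

\end{document}
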